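\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\avol}{\widehat{\mathrm{vol}}}
\newcommand{\adeg}{\widehat{\mathrm{deg}}}
\newcommand{\amu}{\widehat{\mu}}
\newcommand{\muasy}{\widehat{\mu}_{\min}^{\mathrm{asy}}}
\newcommand{\Lp}{\mathscr{L}^1_+}
\newcommand{\HN}{\mathcal{H}}
\newcommand{\step}[2]{\par\vspace{2mm}\noindent Step #1: {\it #2}\par\vspace{1mm}\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
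\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{art}[theorem]{}

\begin{document}

\title[Hilbert--Samuel for compactified $S$-metrized divisors]{A short proof of the Hilbert--Samuel formula for compactified $S$-metrized divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Cai which expresses the height of a relatively nef compactified $S$-metrized divisor as the integral of its concave transform. The proof rests on a two-sided estimate for the volumes of constant twists, and needs weaker hypotheses on the adelic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Concave transforms and heights on projective varieties}
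Let $D$ be a big divisor on a projective variety of dimension $d$ over a field $K$. Following Okounkov, Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12} attached to $D$ a convex body $\Delta(D)\subset\R^d$ of measure $\vol(D)/d!$. For a metrized divisor $\ol D$ over a number field, Boucksom--Chen \cite{BC11} added a concave function $G_{\ol D}$ on $\Delta(D)^\circ$, which records the sizes of the sections of the multiples of $\ol D$. Chen--Moriwaki carried this construction over to adelic curves \cite{CM20} and proved the arithmetic Hilbert--Samuel theorem there \cite{CM24}. For an ample divisor with semipositive metrics, the outcome is
\begin{equation}\label{eq:intro}
(d+1)!\int_{\Delta(D)^\circ}G_{\ol D}(\lambda)\,d\lambda=\ol D^{d+1}.
\end{equation}

\subsection{Singular metrics}
Yuan--Zhang \cite{YZ26} introduced compactified metrized divisors on quasi-projective varieties. They defined $\ol D^{d+1}$ for arithmetically nef $\ol D$ and identified it with the arithmetic volume. By adding a Monge--Amp\`ere energy, Burgos--Kramer \cite{BK24} and Cai--Gubler \cite{CG24} extended $\ol D^{d+1}$ to relatively nef divisors, where it may be $-\infty$. The second of these papers works over adelic curves.

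Biswas--Cai \cite{BC25} constructed $G_{\ol D}$ in this setting and proved that \eqref{eq:intro} persists. We know of no other proof in this generality. Peralta Alvarez \cite{Per26} obtained a formula of the same shape for toric divisors. For a different concave transform, due to Yuan, Ye \cite{Ye26} showed that the analogous formula can fail on projective curves.

\subsection{Main results}
Fix a proper adelic curve $S=(K,\Omega,\mathcal A,\nu)$ as in \ref{art:curve} and a normal quasi-projective variety $U$ of dimension $d$ over $K$. Let $\ol D=(D,g)$ be a compactified $S$-metrized divisor on $U$, and let $\ol V_m$ be the adelic vector bundle of sections of $m\ol D$ (Definition~\ref{def:V}). We reprove the following two theorems of Biswas--Cai. The second is our main concern.

\begin{mainthm}[Theorem~\ref{thm:concave}]\label{main:concave}
Suppose that $S$ has the tensorial minimal slope property and that $D$ is big. Then
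\begin{align*}
\avol(\ol D)=\lim_{m\to\infty}\frac{\adeg_+(\ol V_m)}{m^{d+1}/(d+1)!}&=(d+1)!\int_{\Delta(D)^\circ}\max\{G_{\ol D},0\}\,d\lambda,\\
\avol_\chi(\ol D)=\limsup_{m\to\infty}\frac{\adeg(\ol V_m)}{m^{d+1}/(d+1)!}&\le(d+1)!\int_{\Delta(D)^\circ}G_{\ol D}\,d\lambda .
\end{align*}
When $\muasy(\ol D)>-\infty$, the upper limit is a limit and equality holds.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:HS}]\label{main:HS}
Suppose that $\ol D$ is relatively nef, that $D$ is big, and that $(D,g')$ is arithmetically nef for some $g'$.
\begin{enumerate}
\item If $S$ has the tensorial minimal slope property, then \eqref{eq:intro} holds in $\R\cup\{-\infty\}$.
\item If $\muasy(\ol D)>-\infty$, then $\avol_\chi(\ol D)=\ol D^{d+1}$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{main:HS} contains \cite[Theorem~2]{BC25}, which concerns YZ-divisors over number fields and function fields of curves. It also contains the general form \cite[Theorem~5.2.2]{BC25}, where $S$ must have the strong tensorial minimal slope property or the Minkowski property. Either of these implies the hypothesis in (1), under which $G_{\ol D}$ is defined. In (2) no such hypothesis remains.

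Both parts come from an estimate in which Okounkov bodies play no role. For an integrable function $c\ge0$ on $\Omega$ with integral $t$, put
\[
\avol_t(\ol D):=\avol(D,g+c)-(d+1)\,t\,\vol(D).
\]
In Theorem~\ref{main:HS} one can choose $\ol D'=(D,g')$ with $u:=g'-g\ge0$. By definition, $\ol D^{d+1}$ is then $(\ol D')^{d+1}$ minus the integral of $u$ against a family $\tau$ of mixed Monge--Amp\`ere measures.

\begin{mainthm}[Theorem~\ref{thm:estimate}]\label{main:estimate}
For $\ol D$, $\ol D'$, $c$ and $t$ as above,
\[
(\ol D')^{d+1}-\iint u\,d\tau\ \le\ \avol_t(\ol D)\ \le\ (\ol D')^{d+1}-\iint\min\{u,c\}\,d\tau ,
\]
and $\avol_t(\ol D)$ decreases to $\ol D^{d+1}$ as $t\to\infty$.
\end{mainthm}

By Theorem~\ref{main:concave}, the middle term is $(d+1)!\int\max\{G_{\ol D},-t\}\,d\lambda$. So \eqref{eq:intro} follows by monotone convergence.

\subsection{Comparison with earlier arguments}
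The proof in \cite{BC25} follows $G_{\ol D}$ as the divisor varies. Superadditivity in $\ol D$ and the Brunn--Minkowski inequality give the openness of the arithmetic big cone, and then the continuity of $\avol$. Combined with the Hausdorff convergence of Okounkov bodies, this gives the pointwise convergence of concave transforms. That convergence is used to show $G_{\ol D}\ge0$ in the nef case, and again, with a continuity theorem for the energy, to reach singular metrics.

Of these steps we keep only the continuity of $\avol$, which we obtain directly by multiplying by one section (Proposition~\ref{prop:cont}). The energy of a truncated Green function is computed exactly, so no continuity theorem is needed for it. For Theorem~\ref{main:concave}, an elementary lemma proved in \S\ref{sub:fekete} replaces the limit theorem \cite[Theorem~6.3.20]{CM20}.

As in \cite{BC25}, we start from the Hilbert--Samuel and Nakai--Moishezon theorems for ample divisors on projective varieties, and from the intersection theory of \cite{CG24}. The arithmetic results that we quote are stated in Sections~\ref{sec:bundles} and~\ref{sec:review}. From \cite{BC25} we use definitions but no results.

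Several ideas are borrowed. Truncation by a maximum is the canonical approximation of pluripotential theory \cite{GZ07}, and it is used for the same purpose in \cite[Section~10]{CG24} and \cite{BC25}. Multiplication by a fixed section is a standard device for big divisors \cite[\S2.2]{Laz04}. Absorbing a perturbation in a multiple of the divisor itself also underlies \cite[Theorem~6.4.24]{CM20} and \cite[Theorem~4.4.3]{BC25}. The lemma of \S\ref{sub:fekete} combines Witt Nystr\"om's version of Fekete's lemma \cite{Nys14}, Khovanskii's description of semigroups \cite{KK12}, and the halving argument of de Bruijn--Erd\H{o}s \cite{dBE52}.

\subsection*{Notation}
Varieties are geometrically integral, and divisors have rational coefficients unless they are called Cartier. We write $\Lp$ for the set of integrable functions $c\colon\Omega\to\R_{\ge0}$, and $\int c$ for $\int_\Omega c\,d\nu$. The number $(\ol D^{d+1}\mid U)_S$ of \cite{CG24,BC25} is shortened to $\ol D^{d+1}$. Numbered references to \cite{CG24,CM24,YZ26} follow the versions used in \cite{BC25}.

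\section{Adelic vector bundles and their slopes}\label{sec:bundles}

This section collects what we need from \cite{CM20}.

\subsection{Arakelov degrees}

\begin{art}\label{art:curve}
A \emph{proper adelic curve} $S=(K,\Omega,\mathcal A,\nu)$ is a field $K$ with absolute values $|\cdot|_\omega$ indexed by a measure space $(\Omega,\mathcal A,\nu)$, such that $\omega\mapsto\log|a|_\omega$ is integrable with integral $0$ for each $a\in K^\times$. We keep the standing assumptions of \cite{BC25}: the archimedean places have finite total measure, $\nu(\mathcal A)\not\subset\{0,+\infty\}$, and either $K$ is countable or $\mathcal A$ is discrete. By the second assumption, every $t\ge0$ equals $\int c$ for some $c\in\Lp$.
\end{art}

\begin{art}
An \emph{adelic vector bundle} $\ol V$ is a finite-dimensional $K$-vector space $V$ with norms $\|\cdot\|_\omega$ on the spaces $V\otimes_KK_\omega$, ultrametric for non-archimedean $\omega$. One requires that, for non-zero $s\in V$ and $\alpha\in V^\vee$, the function $\log\|s\|_\omega$ is measurable and that $\log\|s\|_\omega$ and $\log\|\alpha\|^\vee_\omega$ have integrable majorants. Then $\log\|s\|_\omega$ is integrable.

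For $0\ne\xi\in\det V$, let $\|\xi\|_{\det,\omega}$ be the infimum of $\prod_i\|x_i\|_\omega$ over the decompositions $\xi=x_1\wedge\dots\wedge x_r$ over $K_\omega$. One sets
\[
\adeg(\ol V):=-\int_\Omega\log\|\xi\|_{\det,\omega}\,\nu(d\omega),\qquad \adeg_+(\ol V):=\sup_{W\subset V}\adeg(\ol W),
\]
where subspaces carry the restricted norms. Suppose that $V\to V'$ is an injective linear map of norm at most $e^{c(\omega)}$ at each $\omega$, with $c\in\Lp$. Comparing each subspace with its image gives
\begin{equation}\label{eq:inj}
\adeg_+(\ol V)\le\adeg_+(\ol V')+\dim(V)\textstyle\int c .
\end{equation}
\end{art}

\subsection{Jumping numbers}

\begin{art}
The slope of $\ol V\neq0$ is $\adeg(\ol V)/\dim V$. Let $\amu_{\max}(\ol V)$ be the supremum of the slopes of the non-zero subspaces, and $\amu_{\min}(\ol V)$ the infimum of the slopes of the non-zero quotients. The Harder--Narasimhan filtration is given by the sum $\HN^aV$ of all non-zero subspaces $W$ with $\amu_{\min}(\ol W)\ge a$. Its jumping numbers $\amu_1\ge\dots\ge\amu_r$, where $r=\dim V$, satisfy $\amu_1\le\amu_{\max}$, $\amu_r=\amu_{\min}$ and
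\begin{equation}\label{eq:jump}
\begin{split}
\adeg(\ol V)&=\textstyle\sum_i\amu_i+O(r\log r),\\
\adeg_+(\ol V)&=\textstyle\sum_i\max\{\amu_i,0\}+O(r\log r).
\end{split}
\end{equation}
The constants depend only on $S$; see \cite[Propositions~4.3.10, 4.3.46, 4.3.50, 4.3.51, Corollary~4.3.52]{CM20}.
\end{art}

\begin{art}
One says that $S$ has the \emph{tensorial minimal slope property} if there is $C_0\ge0$ such that
\[
\amu_{\min}(\ol E\otimes_{\eps,\pi}\ol F)\ge\amu_{\min}(\ol E)+\amu_{\min}(\ol F)-C_0\log(\dim E\cdot\dim F)
\]
for all non-zero adelic vector bundles $\ol E,\ol F$. This holds if $K$ is perfect. It also follows from the Minkowski property, and so holds for function fields of curves \cite[Corollaries~5.6.2 and~4.3.76, Remark~4.3.74]{CM20}. We use it only through the following consequence (see the proof of \cite[Proposition~6.3.25]{CM20}). For a bilinear map $E\times F\to V$ of adelic vector bundles with $\|xy\|_\omega\le\|x\|_\omega\|y\|_\omega$ at each $\omega$,
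\begin{equation}\label{eq:mult}
\HN^aE\cdot\HN^bF\subset\HN^{a+b-C_0\log(\dim E\cdot\dim F)}V .
\end{equation}
\end{art}

\section{Background on compactified $S$-metrized divisors}\label{sec:review}

From now on $U$ is a normal quasi-projective variety of dimension $d$ over $K$. A \emph{model} is a normal projective variety containing $U$ as a dense open subset.

\subsection{The projective theory}

\begin{art}\label{art:CM}
A \emph{CM-divisor} $\ol A=(A,g_A)$ is an adelic divisor on a model $X$ in the sense of \cite[\S6.2]{CM20}, identified with its pull-backs to other models. Thus $g_A$ is a measurable and dominated family of Green functions for $A$ on the Berkovich spaces $X_\omega^\an$. Every divisor admits such a family. We write $\ol A\ge0$ if $A\ge0$ and $g_A\ge0$. For an integrable function $c$ on $\Omega$ we put $\ol A(c):=(A,g_A+c)$.

We regard $H^0(X,A)$ as a space of rational functions, with the norms $\|s\|_\omega=\sup|s|_\omega e^{-g_{A,\omega}}$. By \cite[\S\S6.1--6.2, Proposition~6.4.4]{CM20}, each $H^0(X,mA)$ is an adelic vector bundle, and its maximal slope is at most a constant times $m$. Looking at the section $1$, we see that
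\begin{equation}\label{eq:const}
A\ge0\quad\Longrightarrow\quad\ol A(c)\ge0\ \text{ for some }c\in\Lp .
\end{equation}
\end{art}

\begin{art}
An adelic divisor $\ol A$ on a projective variety is \emph{semipositive} if each $g_{A,\omega}$ is a uniform limit of semipositive model Green functions (of tFS-Green functions if $\omega$ is trivial, see \cite{CG24}). It is \emph{$S$-ample} if moreover $A$ is ample and the ratios $(\ol A^{\dim Z+1}\mid Z)_S/\deg_A(Z)$ have a positive lower bound as $Z$ runs over the integral closed subschemes.
\end{art}

\begin{theorem}[Chen--Moriwaki]\label{thm:CM}
Let $X$ be a projective variety of dimension $d$ over $K$, not necessarily normal. Let $\ol A$ be a semipositive adelic Cartier divisor on $X$ with $A$ ample, and let $\ol E_m$ be $H^0(X,\mathcal O_X(mA))$ with its sup-norms.
\begin{enumerate}
\item One has $\adeg(\ol E_m)=\ol A^{d+1}m^{d+1}/(d+1)!+o(m^{d+1})$.
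\item If $K$ is perfect and $\ol A$ is $S$-ample, then $\amu_{\min}(\ol E_m)>0$ for large $m$.
\item The height $(\ol A^{\dim Z+1}\mid Z)_S$ is linear in the cycle $Z$ and invariant under algebraic extensions of $K$.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[Theorems~B and~8.8.3]{CM24}; over number fields, (2) goes back to Zhang \cite{Zha95}. For (3) see \cite[Chapter~4]{CM21}.

\subsection{Compactified divisors}

\begin{art}
A \emph{compactified $S$-metrized divisor} $\ol D=(D,g)$ is a limit of CM-divisors for a boundary topology \cite[Section~7]{CG24}. It consists of a compactified geometric divisor $D$ and a family $g$ of Green functions for $D|_U$ on the spaces $U_\omega^\an$. We define $\ol D\ge0$ and $\ol D(c)$ as before. By construction, there is a CM-divisor $\ol B\ge0$ with support outside $U$ such that, for each rational $\eps>0$, some CM-divisor $\ol A_\eps$ satisfies
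\begin{equation}\label{eq:approx}
\ol A_\eps\le\ol D\le\ol A_\eps+\eps\ol B .
\end{equation}
\end{art}

\begin{art}\label{art:conv}
We write $\ol D_j\to\ol D$ if $\pm(\ol D_j-\ol D)\le\eps_j\ol B$ for some rational numbers $\eps_j\to0$ and some CM-divisor $\ol B\ge0$, with no condition on its support. This covers convergence for a boundary topology. It also covers convergence in a finite-dimensional $\Q$-vector space. Indeed, by \eqref{eq:approx} and \eqref{eq:const}, every compactified $S$-metrized divisor lies between $-\ol B$ and $\ol B$ for some such $\ol B$.
\end{art}

\begin{art}\label{art:geom}
Let $H^0(U,D)$ consist of $0$ and the rational functions $s$ with $\mathrm{div}(s)+D\ge0$. For a divisor on a model this is the usual space of sections. By \cite[Theorems~5.2.1 and~5.2.2]{YZ26}, the finite limit
\[
\vol(D):=\lim_{m\to\infty}\frac{\dim H^0(U,mD)}{m^d/d!}
\]
exists, it equals $\lim_{\eps\to0}\vol(A_\eps)$, and it equals $D^d$ if $D$ is nef. One calls $D$ \emph{big} if $\vol(D)>0$. In that case there is a CM-divisor $\ol A\le\ol D$ with $A$ big. If also $\ol D_j\to\ol D$, then $D_j\ge A-\eps_jB$ is big for large $j$.
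\end{art}

\subsection{Intersection numbers and energy}

\begin{art}\label{art:nef}
The \emph{arithmetically nef} divisors arise from the $S$-ample ones by adding, in turn,
\begin{enumerate}[label=(\roman*)]
\item limits in finite-dimensional spaces of divisors on one model;
\item limits for a boundary topology;
\item limits in finite-dimensional spaces spanned by divisors from (ii).
\end{enumerate}
At each stage $\ol D^{d+1}$ extends by continuity \cite[Theorem~7.22]{CG24}. Applying (ii) and (iii) to the semipositive CM-divisors gives the larger cone of \emph{relatively nef} divisors. Their underlying geometric divisors are nef.
\end{art}

\begin{art}\label{art:energy}
Let $\ol D=(D,g)$ be relatively nef and $\ol D'=(D,g')$ arithmetically nef. On $U_\omega^\an$ consider the positive measure
\[
\tau_\omega=\tau_\omega(g,g'):=\sum_{i=0}^dc_1(D_\omega,g_\omega)^i\wedge c_1(D_\omega,g'_\omega)^{d-i},
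\]
and write $\iint f\,d\tau$ for $\int_\Omega\big(\int f_\omega\,d\tau_\omega\big)\nu(d\omega)$. We recall three basic facts from the construction of $\ol D^{d+1}$.
\begin{enumerate}[label=(\alph*)]
\item The total mass of $\tau_\omega$ is $(d+1)D^d$ (\cite[Theorem~1.2]{Guo23}, \cite[Proposition~4.45]{CG24}). The products are those of \cite{BT76} and \cite[\S5.6]{CD12}, so they are local: the restriction of $\tau_\omega$ to an open set depends only on the restrictions of $g_\omega$ and $g'_\omega$ to that set, up to additive constants.
\item After shrinking $U$, the divisor $(D,\max\{g+c,g'\})$ is arithmetically nef for all $c\in\Lp$ \cite[Lemma~10.3]{CG24}. In particular one can choose $g'\ge g$.
\item If $g\le g'+c$ for some $c\in\Lp$, one defines
\begin{equation}\label{eq:energy}
\ol D^{d+1}:=(\ol D')^{d+1}+\iint(g-g')\,d\tau\ \in\R\cup\{-\infty\}.
\end{equation}
The inner integral is measurable in $\omega$, and the result does not depend on $g'$ \cite[Lemma~10.7, Proposition~10.10, Theorem~11.2]{CG24}. For arithmetically nef $\ol D$ it is therefore the number of \ref{art:nef}.
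\end{enumerate}
Shrinking $U$ does not affect these integrals and intersection numbers. It does not affect $H^0(U,mD)$ or its sup-norms either, since models are normal and a dense open subset has dense analytification.
\end{art}

\section{Volumes and concave transforms}\label{sec:volumes}

Let $\ol D=(D,g)$ be any compactified $S$-metrized divisor on $U$. We first prove the continuity of the arithmetic volume, and then Theorem~\ref{main:concave}. The tensorial minimal slope property enters only in \S\ref{sub:concave}.

\subsection{Sections with integrable norms}

\begin{definition}[{\cite[\S\S4.1--4.2]{BC25}}]\label{def:V}
For $s\in H^0(U,mD)\otimes_KK_\omega$ put $\|s\|_\omega:=\sup|s|_\omega e^{-mg_\omega}$, the supremum being over $U^\an_\omega$. Let $V_m=V_m(\ol D)$ be the space of those $s\in H^0(U,mD)$ for which $\|s\|_\omega$ is finite for all $\omega$ and $\log\|s\|_\omega$ has an integrable majorant. Set
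\begin{gather*}
\avol(\ol D):=\limsup_{m\to\infty}\frac{\adeg_+(\ol V_m)}{m^{d+1}/(d+1)!},\qquad
\avol_\chi(\ol D):=\limsup_{m\to\infty}\frac{\adeg(\ol V_m)}{m^{d+1}/(d+1)!},\\
\muasy(\ol D):=\liminf_{m\to\infty}\frac{\amu_{\min}(\ol V_m)}{m}.
\end{gather*}
\end{definition}

For a CM-divisor $\ol A$ on $X$ we have $V_m(\ol A)=H^0(X,mA)$. The next lemma justifies the definition; its proof is essentially that of \cite[Proposition~4.1.5]{BC25}.

\begin{lemma}\label{lem:bundle}
Each $\ol V_m$ is an adelic vector bundle, and $\amu_{\max}(\ol V_m)\le Cm$ for a constant $C$. The volume $\avol(\ol D)$ is finite and non-decreasing in $\ol D$.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:approx}, let $\ol E_j:=\ol A_{1/j}+\frac1j\ol B$. Then $V_m\subset V_m(\ol E_j)$, and $g$ is the pointwise infimum of the Green functions of the $\ol E_j$. Exchanging two suprema shows that the norm of $\ol V_m$ is the supremum of the norms induced by the $\ol V_m(\ol E_j)$. It is therefore measurable. The majorants for the dual norms and the bound on $\amu_{\max}$ are inherited from $\ol V_m(\ol E_1)$, whose norms are smaller. Finiteness of the volume follows from $\dim V_m=O(m^d)$, and monotonicity from \eqref{eq:inj}.
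\end{proof}

\begin{lemma}\label{lem:sections}
Suppose that $D$ is big, and let $\ol B\ge0$ be a CM-divisor. There are a rational $\eta>0$, an integer $l_0\geq1$, a function $c\in\Lp$ and non-zero sections
\[
s_l\in V_l(\ol D-\eta\ol B)\qquad(l\ge l_0)
\]
such that $\log\|s_l\|_\omega\le l\,c(\omega)$ for all $l$ and $\omega$.
\end{lemma}

\begin{proof}
Take a CM-divisor $\ol A\le\ol D$ with $A$ big, on a model $X$ which also carries $\ol B$. For small $\eta$ the divisor $A-\eta B$ is big. Hence there is $l_0$ such that the subspace $H^0(X,l(A-\eta B))$ of $V_l(\ol D-\eta\ol B)$ is non-zero for all $l\ge l_0$. Choose $s_l\ne0$ in it for $l_0\le l<2l_0$, and choose $c$ to suit these finitely many sections. For the remaining $l$ use $s_{l+l_0}:=s_ls_{l_0}$.
\end{proof}

\begin{corollary}\label{cor:dim}
If $D$ is big, there are $l\geq1$ and $s\in K(U)^\times$ such that $s\cdot H^0(U,mD)\subset V_{m+l}$ for all $m\ge1$. Hence $\dim V_m\sim\vol(D)\,m^d/d!$.
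\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:sections} to the divisor $\ol B$ of \eqref{eq:approx}, and take $l=l_0$ and $s=s_l$. For $\eps=l\eta/m$ we have $H^0(U,mD)\subset V_m(\ol A_\eps+\eps\ol B)$ and
\[
m(\ol A_\eps+\eps\ol B)+l(\ol D-\eta\ol B)\le(m+l)\ol D.\qedhere
\]
\end{proof}

\subsection{Perturbations and constant twists}

\begin{proposition}\label{prop:cont}
Suppose that $D$ is big. If $\ol D_j\to\ol D$, then $\avol(\ol D_j)\to\avol(\ol D)$. Moreover $\avol(k\ol D)=k^{d+1}\avol(\ol D)$ for every integer $k\ge1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sections} to the divisor $\ol B$ of \ref{art:conv}. Let $0\le\eps<\eta$ be rational and put $\theta:=2\eps/(\eta-\eps)$. For $l\ge\max\{l_0,\theta m\}$ we have
\[
m(\ol D+\eps\ol B)+l(\ol D-\eta\ol B)\le(m+l)(\ol D-\eps\ol B).
\]
So multiplication by $s_l$ embeds $V_m(\ol D+\eps\ol B)$ into $V_{m+l}(\ol D-\eps\ol B)$, with norm at most $e^{lc(\omega)}$. The dimension of the first space is at most $\dim H^0(U,m(D+\eta B))$. By \eqref{eq:inj}, there is $C$ independent of $\eps,l,m$ such that
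\begin{equation}\label{eq:compare}
\adeg_+\big(\ol V_m(\ol D+\eps\ol B)\big)\le\adeg_+\big(\ol V_{m+l}(\ol D-\eps\ol B)\big)+Clm^d .
\end{equation}
Take $l=l_0+\lceil\theta m\rceil$ and let $m\to\infty$. This gives
\[
\avol(\ol D+\eps\ol B)\le(1+\theta)^{d+1}\,\avol(\ol D-\eps\ol B)+(d+1)!\,C\theta .
\]
The two volumes $\avol(\ol D\pm\eps\ol B)$ thus differ by $O(\eps)$. For $\eps>0$ and large $j$, both $\avol(\ol D)$ and $\avol(\ol D_j)$ lie between them, which proves the first claim.

For the second, use \eqref{eq:compare} with $\eps=0$ and with $l\in[l_0,l_0+k)$ such that $k$ divides $m+l$. It shows that the upper limit defining $\avol(\ol D)$ can be taken along the multiples of $k$.
\end{proof}

\begin{art}\label{art:twist}
Suppose that $D$ is big. For $c\in\Lp$ and $t=\int c$, set
\[
\avol_t(\ol D):=\avol(\ol D(c))-(d+1)\,t\,\vol(D).
\]
Passing from $\ol D$ to $\ol D(c)$ multiplies the norms on $V_m$ by $e^{-mc(\omega)}$, and so adds $mt$ to every slope. By Corollary~\ref{cor:dim},
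\[
\avol_t(\ol D)=\limsup_{m\to\infty}\frac{(d+1)!}{m^{d+1}}\sup_{W\subset V_m}\Big(\adeg(\ol W)-mt\dim(V_m/W)\Big).
\]
Hence $\avol_t(\ol D)$ depends on $c$ only through $t$, and it is non-increasing in $t$.

If $t>-\muasy(\ol D)$, the jumping numbers of $\ol V_m(\ol D(c))$ are positive for large $m$. By \eqref{eq:jump} its positive degree is then $\adeg(\ol V_m)+mt\dim V_m+O(m^d\log m)$. Therefore
\begin{equation}\label{eq:chi}
\avol_t(\ol D)=\avol_\chi(\ol D)\qquad\text{if }t>-\muasy(\ol D).
\end{equation}
\end{art}

\subsection{Almost superadditive functions}\label{sub:fekete}
For $x=(m,\gamma)\in\N_{\ge1}\times\Z^d$ we write $|x|:=m$ and $[x]:=\gamma/m$.

\begin{lemma}\label{lem:fekete}
Let $\Gamma\subset\N_{\ge1}\times\Z^d$ be a semigroup which generates the group $\Z^{d+1}$, and let $\Delta$ be the closure of $\{[x]\mid x\in\Gamma\}$, a convex set. Suppose that $\rho\colon\Gamma\to\R$ and $C\ge0$ satisfy
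\[
\rho(x)\le C|x|,\qquad\rho(x+y)\ge\rho(x)+\rho(y)-C\sqrt{|x+y|}
\]
for all $x,y\in\Gamma$. Then there is a concave function $G\colon\Delta^\circ\to\R$ with the following property. If $x_k\in\N_{\ge1}\times\Z^d$, $|x_k|\to\infty$ and $[x_k]\to\lambda\in\Delta^\circ$, then $x_k\in\Gamma$ for large $k$ and $\rho(x_k)/|x_k|\to G(\lambda)$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\Delta^\circ$ and put $\sigma(x):=\rho(x)-3C\sqrt{|x|}$.

\step{1}{One has $\rho(nx)\ge n\sigma(x)$ for $x\in\Gamma$ and $n\ge1$.}
If $\frac12\le|x|/|y|\le2$, then $\sqrt{|x|}+\sqrt{|y|}\ge\frac43\sqrt{|x+y|}$, so $\sigma(x+y)\ge\sigma(x)+\sigma(y)$. Splitting $n\geq2$ as $\lfloor n/2\rfloor+\lceil n/2\rceil$, we get $\sigma(nx)\ge n\sigma(x)$ by induction.

\step{2}{There are a closed ball $Q$ centred at $\lambda$ and a constant $C'$ such that every lattice point $w$ with $[w]\in Q$ and $|w|$ large lies in $\Gamma$ and has $\rho(w)\ge-C'|w|$.}
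Choose $e_0,\dots,e_d\in\Gamma$ and $Q$ so that $Q$ lies in the interior of the simplex with vertices $[e_i]$. The image of $\Gamma$ in the finite group $\Z^{d+1}/\sum\Z e_i$ is a generating subsemigroup, hence the whole group. So there is a finite set $R\subset\Gamma$ such that every lattice point can be written as $w=r+\sum n_ie_i$ with $r\in R$ and $n_i\in\Z$. For $[w]\in Q$, the coordinates of $w/|w|$ in the basis $(e_i)$ have a uniform positive lower bound. Hence $1\le n_i\le|w|$ when $|w|$ is large. Then $w\in\Gamma$, and Step~1 gives
\[
\rho(w)\ge\rho(r)+\sum_in_i\sigma(e_i)-(d+1)C\sqrt{|w|}\ge-C'|w| .
\]

\step{3}{The limit exists and is concave in $\lambda$.}
Let $G(\lambda)\in[-C',C]$ be the upper limit of $\rho(y)/|y|$ as $|y|\to\infty$ and $[y]\to\lambda$. Given $0<\eps<1$, we can choose $y\in\Gamma$ such that
\[
\sigma(y)\ge(G(\lambda)-\eps)|y|\quad\text{and}\quad\lambda':=\lambda+\tfrac{1-\eps}{\eps}(\lambda-[y])\in Q^\circ .
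\]
Write $x_k=n_ky+w_k$ with $n_k=\lfloor(1-\eps)|x_k|/|y|\rfloor$. Then $|w_k|/|x_k|\to\eps$ and $[w_k]\to\lambda'$. By Steps~1 and~2, for large $k$ we have $x_k\in\Gamma$ and $\rho(x_k)\ge n_k\sigma(y)-C'|w_k|-C\sqrt{|x_k|}$. Thus
\[
\liminf_{k\to\infty}\rho(x_k)/|x_k|\ge(1-\eps)(G(\lambda)-\eps)-C'\eps .
\]
Letting $\eps\to0$ proves the convergence.

For concavity, let $\lambda_1,\lambda_2\in\Delta^\circ$ and $0<\theta<1$. Take lattice points with $[x_k]\to\lambda_1$, $[y_k]\to\lambda_2$, $|x_k|\sim\theta k$ and $|y_k|\sim(1-\theta)k$. Divide the assumed inequality for $\rho(x_k+y_k)$ by $k$ and pass to the limit.
\end{proof}

\subsection{Integrals of the concave transform}\label{sub:concave}

\begin{art}\label{art:G}
Fix a regular closed point of $U_{\ol K}$ and a regular system of parameters at it. The lexicographically smallest exponent in the power series expansion defines a surjective valuation $v\colon\ol K(U)^\times\to\Z^d$. For a finite-dimensional subspace $W\subset K(U)$, let $v(W)$ be the set of values of $v$ on the non-zero elements of $W\otimes_K\ol K$. It has $\dim W$ elements. The \emph{Okounkov body} $\Delta(D)$ is the closure of $\bigcup_m\frac1mv(H^0(U,mD))$. It is compact, because $D$ is bounded above by a divisor on a model; see \cite[\S1]{LM09} for these facts. Put
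\[
\Gamma:=\{(m,\gamma)\mid m\ge1,\ \gamma\in v(V_m)\},\qquad\rho(m,\gamma):=\sup\{a\mid\gamma\in v(\HN^aV_m)\},
\]
and $\widetilde\rho(x):=\limsup_n\rho(nx)/n$. As in \cite[\S4.3]{BC25}, the \emph{concave transform} $G_{\ol D}$ assigns to $\lambda\in\Delta(D)^\circ$ the supremum of those $a$ for which $\lambda$ lies in the closure of $\{[x]\mid x\in\Gamma,\ \widetilde\rho(x)\ge a|x|\}$.
\end{art}

\begin{theorem}\label{thm:concave}
Suppose that $S$ has the tensorial minimal slope property and that $D$ is big. Then $G_{\ol D}$ is finite and concave, and for all $t\geq0$
\begin{align}
\avol_t(\ol D)&=(d+1)!\int_{\Delta(D)^\circ}\max\{G_{\ol D},-t\}\,d\lambda,\label{eq:A1}\\
\avol_\chi(\ol D)&\le(d+1)!\int_{\Delta(D)^\circ}G_{\ol D}\,d\lambda .\label{eq:A2}
\end{align}
The upper limit defining $\avol(\ol D)=\avol_0(\ol D)$ is a limit. If $\muasy(\ol D)>-\infty$, so is the one defining $\avol_\chi(\ol D)$, and \eqref{eq:A2} is an equality.
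\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:fekete} and then take Riemann sums.

\step{1}{The lemma applies to $\Gamma$ and $\rho$, with $\Delta=\Delta(D)$ and $G=G_{\ol D}$.}
The spaces $V_m$ form a graded algebra, and they contain $H^0(X,mA)$ for a big divisor $A$ on a model $X$. So $V_m\neq0$ for large $m$, and every element of $\ol K(U)$ is a quotient of two elements of some $V_m\otimes_K\ol K$. Hence $\Gamma$ is a semigroup generating $\Z^{d+1}$.

Clearly $\Delta\subset\Delta(D)$. Conversely, let $\gamma\in v(H^0(U,mD))$. Corollary~\ref{cor:dim} gives $(km+l,k\gamma+v(s))\in\Gamma$ for all $k\ge1$, and so $\gamma/m\in\Delta$.

Since $v(\HN^aV_m)$ has $\dim\HN^aV_m$ elements, the numbers $\rho(m,\gamma)$ for $\gamma\in v(V_m)$ are the jumping numbers of $\ol V_m$, with multiplicities. The two inequalities required of $\rho$ now follow from Lemma~\ref{lem:bundle} and from \eqref{eq:mult}, because $\log\dim V_m=O(\sqrt m)$.

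Finally, the lemma gives $\widetilde\rho(x)=|x|\,G([x])$ whenever $[x]\in\Delta^\circ$. These points $[x]$ are dense in $\Delta^\circ$, and $G$ is continuous because it is concave. Hence $G_{\ol D}=G$.

\step{2}{The two formulas hold.}
Let $\Delta_m$ be the set of $\lambda\in\R^d$ with $(m,\lfloor m\lambda\rfloor)\in\Gamma$, where the integer part is taken in each coordinate. On $\Delta_m$ put $G_m(\lambda):=\rho(m,\lfloor m\lambda\rfloor)/m\le C$. For a continuous function $\varphi\colon\R\to\R$ we have
\[
\frac1{m^d}\sum_i\varphi\Big(\frac{\amu_i(\ol V_m)}m\Big)=\int_{\R^d}\mathbf 1_{\Delta_m}\,\varphi(G_m)\,d\lambda .
\]
The set $\Delta_m$ lies within distance $\sqrt d/m$ of the compact convex set $\Delta$, whose boundary is negligible. By Lemma~\ref{lem:fekete}, the integrand tends to $\mathbf 1_{\Delta^\circ}\varphi(G)$ almost everywhere.

First take $\varphi(a)=\max\{a,-t\}$. By \eqref{eq:jump}, for $\int c=t$ the left side is
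\[
m^{-d-1}\Big(\adeg_+\big(\ol V_m(\ol D(c))\big)-mt\dim V_m\Big)+o(1).
\]
The integrands are uniformly bounded, so dominated convergence gives \eqref{eq:A1} and the existence of the limit.

Now take $\varphi(a)=a$. The left side is $m^{-d-1}\adeg(\ol V_m)+o(1)$, and Fatou's lemma gives \eqref{eq:A2}. If $\muasy(\ol D)>-\infty$, the $G_m$ are also uniformly bounded below, and dominated convergence applies again.
\end{proof}

\section{The Hilbert--Samuel formula for singular metrics}\label{sec:HS}

We now compare volumes with intersection numbers. Subsections~\ref{sub:fekete} and~\ref{sub:concave} are not used before Theorem~\ref{thm:HS}.

\subsection{Arithmetically nef divisors}
Over number fields, the following statement goes back to \cite[Theorem~5.2.2]{YZ26}. Under further hypotheses on $S$ it is part of \cite[Proposition~5.1.3]{BC25}.

\begin{proposition}\label{prop:nef}
If $\ol D$ is arithmetically nef and $D$ is big, then $\avol(\ol D)=\ol D^{d+1}$.
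\end{proposition}

\begin{proof}
Each of the three limits in \ref{art:nef} is a limit in the sense of \ref{art:conv}, and bigness passes to the approximating divisors by \ref{art:geom}. By Proposition~\ref{prop:cont}, it is therefore enough to treat an $S$-ample Cartier divisor $\ol A$ on a model $X$.

Let $K'$ be the perfect closure of $K$. Each absolute value extends uniquely to $K'$, so $K'$ is an adelic curve with the same measure space. Every integral closed subscheme $Z'$ of $X_{K'}$ is the support of $Z_{K'}$ for an integral closed subscheme $Z$ of $X$. By Theorem~\ref{thm:CM}(3), the ratio of height to degree is the same for $Z'$ and $Z$. So the pull-back $\ol A_{K'}$ is $S$-ample over $K'$.

Let $\ol E_m$ and $\ol E'_m$ be the spaces of sections of $m\ol A$ and $m\ol A_{K'}$, so that $E'_m=E_m\otimes_KK'$. The sup-norms of $\ol E'_m$ restrict to those of $\ol E_m$, since base change is surjective on Berkovich spaces. Determinant norms are infima, so they can only decrease when a subspace $W\subset E_m$ is replaced by $W\otimes_KK'\subset E'_m$. Hence
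\[
\adeg(\ol E_m)\le\adeg_+(\ol E_m)\le\adeg_+(\ol E'_m)=\adeg(\ol E'_m)+O(m^d\log m),
\]
where the equality comes from Theorem~\ref{thm:CM}(2) and \eqref{eq:jump}. By Theorem~\ref{thm:CM}(1) and~(3), both ends are $\ol A^{d+1}m^{d+1}/(d+1)!+o(m^{d+1})$.
\end{proof}

\subsection{Relatively nef divisors}

\begin{theorem}\label{thm:estimate}
Let $\ol D=(D,g)$ be relatively nef with $D$ big, and let $\ol D'=(D,g')$ be arithmetically nef with $u:=g'-g\ge0$. Write $\tau=\tau(g,g')$. Then for all $c\in\Lp$, with $t=\int c$,
\begin{equation}\label{eq:estimate}
\ol D^{d+1}\ \le\ \avol_t(\ol D)\ \le\ H(c):=(\ol D')^{d+1}-\iint\min\{u,c\}\,d\tau .
\end{equation}
Moreover $\avol_t(\ol D)$ decreases to $\ol D^{d+1}$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Put $M:=(d+1)\vol(D)$, the total mass of each $\tau_\omega$. Shrink $U$ as in \ref{art:energy}(b), so that
\[
\ol N_c:=(D,\max\{g+c,g'\})
\]
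is arithmetically nef for every $c\in\Lp$.

\step{1}{One has $\avol(\ol N_c)=H(c)+M\int c$, and the upper bound holds.}
By Proposition~\ref{prop:nef}, $\avol(\ol N_c)=\ol N_c^{d+1}$. We compute this number from \eqref{eq:energy} with reference $\ol D'$. The integrand is
\[
\max\{g+c,g'\}-g'=c-\min\{u,c\}.
\]
At the place $\omega$ it vanishes outside the set $\{u_\omega<c(\omega)\}$, which is open because $u_\omega$ is continuous. On that set the Green function of $\ol N_c$ is $g_\omega+c(\omega)$. By locality we may therefore integrate against $\tau_\omega$, and
\[
\ol N_c^{d+1}=(\ol D')^{d+1}+\iint\big(c-\min\{u,c\}\big)\,d\tau=H(c)+M\textstyle\int c .
\]
Since $\ol D(c)\le\ol N_c$, we obtain $\avol_t(\ol D)\le H(c)$.

\step{2}{There are $c\le c_1\le c_2\le\cdots$ in $\Lp$ such that $H(c_k)\to\ol D^{d+1}$ and $\ol N_{c_k}(c-c_k)\to\ol D(c)$.}
Apply \eqref{eq:approx} to $\ol D'-\ol D=(0,u)$. We get a CM-divisor $\ol B\ge0$ with support outside $U$, and CM-divisors $\ol A_k$ with $\ol A_k\le(0,u)\le\ol A_k+\frac1k\ol B$. As $-A_k\ge0$, \eqref{eq:const} provides $c_k\in\Lp$ with $g_{A_k}\le c_k$. We enlarge these functions so that $c\le c_1\le c_2\le\cdots$. Then
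\[
0\le u-\min\{u,c_k\}\le g_B/k .
\]
Since $g_{B,\omega}$ is finite on $U_\omega^\an$, the functions $\min\{u,c_k\}$ increase pointwise to $u$. Monotone convergence and \eqref{eq:energy} give $H(c_k)\to\ol D^{d+1}$. The same inequality gives the second limit, because
\[
\ol N_{c_k}(c-c_k)=\ol D(c)+\big(0,\,u-\min\{u,c_k\}\big).
\]

\step{3}{The lower bound holds.}
Put $t_k:=\int c_k\ge t$ and $\ol D_k:=\ol N_{c_k}(-c_k)$. Step~1 says that $H(c_k)=\avol_{t_k}(\ol D_k)$. By the monotonicity in \ref{art:twist},
\[
H(c_k)\le\avol_t(\ol D_k)=\avol\big(\ol N_{c_k}(c-c_k)\big)-Mt .
\]
Let $k\to\infty$. Step~2 and Proposition~\ref{prop:cont} give $\ol D^{d+1}\le\avol_t(\ol D)$, so \eqref{eq:estimate} is proved.

In particular $\ol D^{d+1}\le\avol_{t_k}(\ol D)\le H(c_k)$ for all $k$. The infimum of the non-increasing function $t\mapsto\avol_t(\ol D)$ is therefore $\ol D^{d+1}$.
\end{proof}

\begin{theorem}\label{thm:HS}
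Let $\ol D=(D,g)$ be relatively nef with $D$ big, and suppose that $(D,g')$ is arithmetically nef for some $g'$.
\begin{enumerate}
\item If $S$ has the tensorial minimal slope property, then in $\R\cup\{-\infty\}$
\[
(d+1)!\int_{\Delta(D)^\circ}G_{\ol D}(\lambda)\,d\lambda=\ol D^{d+1}.
\]
\item If $\muasy(\ol D)>-\infty$, then $\avol_\chi(\ol D)=\ol D^{d+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{art:energy}(b) we may take $g'\ge g$. Theorem~\ref{thm:estimate} then gives $\ol D^{d+1}=\lim_{t\to\infty}\avol_t(\ol D)$. Now (1) follows from \eqref{eq:A1} by monotone convergence, and (2) follows from \eqref{eq:chi}.
\end{proof}

\begin{remark}
In the situation of (1), suppose that $\ol D^{d+1}$ is finite and that $u=g'-g\geq0$. Subtracting $\ol D^{d+1}$ from \eqref{eq:estimate} bounds the tail of the concave transform by the tail of the energy: for $c\in\Lp$ and $t=\int c$,
\[
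(d+1)!\int_{\Delta(D)^\circ}\max\{-G_{\ol D}-t,0\}\,d\lambda\le\iint\max\{u-c,0\}\,d\tau .
\]
\end{remark}

\end{document}
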